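\documentclass[11pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ep}{\epsilon}
\newcommand{\tX}{\widetilde{X}}

\title{Stable Hilbert bundles via Montel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Ma proved that, on a compact Riemann surface of positive genus, an
increasing sequence of stable bundles whose slopes are the even convergents of
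an irrational number can be completed to a Hermitian--Einstein Hilbert bundle.
We give a short proof of their theorem.

We regard the Hermitian--Einstein metrics of finite rank as holomorphic maps to
$\ell^2$ defined over the universal cover. An elementary area estimate lets us
apply Montel's theorem to these maps, and a degree count shows that the limit
does not degenerate. The limit is itself a holomorphic trivialization of the
Hilbert bundle, with explicit metric and transition maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Narasimhan and Seshadri \cite{NS}, a stable vector bundle on a
compact Riemann surface comes from a projective unitary representation of the
fundamental group. In the form given by Donaldson \cite{Don}, the theorem says
that such a bundle carries a Hermitian--Einstein metric. The curvature of this
metric is determined by the slope of the bundle, a rational number. To realize
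an irrational slope one has to pass to infinite rank.

Let $X$ be a compact Riemann surface of positive genus, and let $p_n/q_n$ be the
convergents of an irrational number $\theta$, in lowest terms. There are
sequences of injective holomorphic bundle maps
\begin{equation}\label{eq:tower}
\E_0\longrightarrow\E_1\longrightarrow\E_2\longrightarrow\cdots
\end{equation}
in which $\E_k$ is stable of rank $q_{2k}$ and degree $p_{2k}$. They were
constructed by Du, Jiang and Liu on elliptic curves \cite{DJL}, and by Liu and
Ma in every positive genus \cite[Section 2]{LM25}. We view the maps as
inclusions, and write $E_\infty=\bigcup_kE_k$ for the colimit of the underlying
smooth bundles. The purpose of this paper is to give a simpler proof of the main
theorem of Liu and Ma.

\begin{thm}[{\cite[Theorem 1.2]{LM25}}]\label{thm:main}
Let $X$ be a compact Riemann surface of positive genus with a K\"ahler form
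$\omega$, and let $\theta$ be irrational. Let \eqref{eq:tower} be any sequence
in which $\E_k$ is stable of rank $q_{2k}$ and degree $p_{2k}$. Then there is a
holomorphic separable Hilbert bundle $(\mathbf{E},H_\infty)$, with a unitary
connection $\mathbf{A}$, which has the following properties.
\begin{enumerate}
\item $H_\infty$ is a Hermitian metric on $E_\infty$, and $\mathbf{E}$ is the
fiberwise completion of $(E_\infty,H_\infty)$. There are Hermitian--Einstein
metrics $H_j$ on $\E_j$ such that, along one subsequence of indices $j$, we have
$H_j|_{E_k}\to H_\infty|_{E_k}$ in $C^\infty$ for every $k$.
\item $\mathbf{A}$ is the Chern connection of $\mathbf{E}$, and every $\E_k$ is
a holomorphic subbundle of $\mathbf{E}$.
\item $H_\infty$ is Hermitian--Einstein. If $\int_X\omega=1$, its curvature
satisfies $\frac{\sqrt{-1}}{2\pi}\mathbf{F}=\theta\,\omega\Id$.
\end{enumerate}
\end{thm}

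\subsection{Approximating sequences and the idea of the proof}
Only two properties of the convergents are needed. For any sequence
\eqref{eq:tower} and any $\theta\in\R$, put
\[
r_k=\rk\E_k,\qquad \mu_k=\mu(\E_k)=\frac{\deg\E_k}{r_k},\qquad
\ep_k=r_k\theta-\deg\E_k .
\]

\begin{thm}\label{thm:general}
The conclusions of Theorem~\ref{thm:main} hold for every $\theta\in\R$ and every
sequence \eqref{eq:tower} of stable bundles of strictly increasing rank such that
\begin{enumerate}
\item[(a)] $\ep_k\to0$;
\item[(b)] for all large $k$, every quotient bundle $\Q$ of $\E_k$ with
$0<\rk\Q<r_k$ has $\mu(\Q)>\theta$.
\end{enumerate}
\end{thm}

The proof goes as follows. On the universal cover, the metric $H_j$ becomes flat
after multiplication by a scalar weight. Parallel transport then gives a
holomorphic trivialization $G_j$ of the pullback of $\E_j$, with values in
$\C^{r_j}\subset\ell^2$. We arrange that $G_j$ sends $\E_k$ to $\C^{r_k}$ at a
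base point. At other points the image of $\E_k$ traces a holomorphic curve in a
Grassmannian, whose area over a fundamental domain is at most $\ep_k$. A
holomorphic disc of small area is almost constant, so the image of $\E_k$ stays
close to $\C^{r_k}$, uniformly in $j$.

By (a), this one estimate has two consequences. It makes Montel's theorem valid
for the $G_j$ in the norm of $\ell^2$, and it shows that the limit $G$ has dense
image at every point. By (b) and a degree count, $G$ is injective at every point.
So $G$ identifies the completed fibers of $E_\infty$ with $\ell^2$, and these
identifications are the charts of $\mathbf{E}$.

\subsection{Comparison with the literature}
In \cite{LM25} the restricted metrics are bounded by means of a Bochner formula,
Moser iteration, Donaldson's functional and the regularity theorem for weakly
holomorphic subbundles. The bundle structure on the completion is then obtained
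from a rank-independent form of Uhlenbeck's gauge fixing theorem, elliptic
regularity with values in a Banach space, and the Koszul--Malgrange theorem. None
of these steps is needed here, and no result of \cite{LM25} enters the proof.
The only deep fact about vector bundles that we quote is the existence of each
$H_j$, which the statement of Theorem~\ref{thm:main} already presupposes. The
sequel \cite{LM26} takes the completion from \cite{LM25} as given and studies its
simplicity and uniqueness. We know of no other proof of Theorem~\ref{thm:main}.

Several of the ideas below are borrowed. From \cite{LM25} we keep the plan of
restricting $H_j$ to $\E_k$ and taking a diagonal limit, the role of $\ep_k$ as a
Chern--Weil integral, and the arithmetic of Lemma~\ref{lem:arith}. Excluding a
degenerate limit by the slope of its kernel is an argument familiar from
\cite{Don,UY}. The description of projectively flat bundles on the universal
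cover is classical \cite{NS,Kob}, and is given for Hilbert bundles in
\cite[Proposition 2.1]{LM26}. Holomorphic curves in the Grassmannian of a Hilbert
space were studied by Cowen and Douglas \cite{CD}. Finally, Lemma~\ref{lem:area}
is a variant for $\mathbb{P}^n$ of Dufresnoy's inequality for meromorphic
functions of small spherical area \cite{Duf}. The normalization in its proof,
which removes a least harmonic majorant, appears for instance in \cite{Ere}.

\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:degree} contains the arithmetic and the degree count, and
Section~\ref{sec:estimate} the area estimate. We pass to the limit in
Section~\ref{sec:limit} and construct $\mathbf{E}$ in Section~\ref{sec:bundle}.
Section~\ref{sec:remarks} comments on the hypotheses.

\medskip
\noindent\textbf{Notation and Conventions.}
We scale $\omega$ so that $\int_X\omega=1$, and write
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. The Narasimhan--Seshadri
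theorem is used in the following form \cite{Don}: a stable bundle $\E$ has a
Hermitian metric whose Chern curvature satisfies
$\frac{\sqrt{-1}}{2\pi}F=\mu(\E)\,\omega\Id$.

Let $\tau:\tX\to X$ be the universal cover and $\Gamma$ its deck group. We
identify $\tX$ with the plane or the unit disc. On either one the Poisson equation
is solvable for every smooth right-hand side \cite[\S13]{For}, so we may fix a
smooth real function $\varphi$ with
\[
dd^c\varphi=\tau^*\omega .
\]
For a bundle $E$ on $X$ and $z\in\tX$, we write $E_z$ for the fiber over
$\tau(z)$. Thus $E_{\gamma z}=E_z$ for $\gamma\in\Gamma$. We regard $\C^n$ as the
span of the first $n$ basis vectors of $\ell^2$.

As in \cite{LM25}, a Hermitian metric on $E_\infty$ is a compatible family of
smooth Hermitian metrics on the $E_k$, and the transition maps of a smooth or
holomorphic Hilbert bundle are smooth or holomorphic in the operator norm.

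\section{Convergents and a degree formula}\label{sec:degree}

\subsection{Convergents}
We first reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:general}.

\begin{lem}\label{lem:arith}
A sequence as in Theorem~\ref{thm:main} satisfies the hypotheses of
Theorem~\ref{thm:general}.
\end{lem}

\begin{proof}
The denominators $q_{2k}$ increase strictly, and each even convergent
$p/q=p_{2k}/q_{2k}$ satisfies $0<\theta-p/q<1/q^2$ \cite[Chapter I]{Lang}. Hence
$0<\ep_k<1/q_{2k}$, which gives (a). Let $\Q$ be a quotient bundle of $\E_k$ of
rank $r$, with $0<r<q$. Stability gives $\mu(\Q)>p/q$, and therefore
\[
\mu(\Q)\geq\frac pq+\frac1{rq}>\frac pq+\frac1{q^2}>\theta. \qedhere
\]
\end{proof}

From here to the end of Section~\ref{sec:bundle} we fix a sequence as in
Theorem~\ref{thm:general}. By stability the slopes $\mu_k$ increase strictly, and
by (a) they tend to $\theta$. So $\mu_k<\theta$ and $\ep_k>0$. Omitting finitely
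many terms does not change $E_\infty$, and the conclusions for the omitted terms
follow by restriction. We may therefore assume that \emph{for every $k$,
condition \textup{(b)} holds and $\ep_k<1$}.

\subsection{Developments}
The following notion covers both the metrics $H_j$ and their possibly degenerate
limits.

\begin{defn}
Let $\E$ be a holomorphic vector bundle of finite rank on $X$, and let $t\in\R$.
A \emph{development of $\E$ of weight $t$} is a family of linear maps
$G(z):E_z\to\ell^2$, holomorphic in $z\in\tX$, such that
\[
|v|_G^2:=e^{-t\varphi(z)}\,|G(z)v|^2,\qquad v\in E_z,
\]
is unchanged when $z$ is replaced by $\gamma z$, for every $\gamma\in\Gamma$.
\end{defn}

Thus $|\cdot|_G^2$ is a smooth semipositive Hermitian form on $E$. The
restriction of a development to a subbundle is a development of the same weight.

\begin{lem}\label{lem:degree}
Let $G\not\equiv0$ be a development of $\E$ of weight $t$, and let
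$r=\max_z\rk G(z)$. Then $\E$ has a quotient bundle $\Q$ of rank $r$ with
\begin{equation}\label{eq:degree}
rt-\deg\Q=\deg Z+\int_X\alpha .
\end{equation}
Here $Z$ is an effective divisor whose support is the image of
$\{z:\rk G(z)<r\}$, and $\alpha\geq0$ is a smooth $(1,1)$-form. If every $G(z)$ is
injective, then $\tau^*\alpha=dd^c\log|Gs_1\wedge\dots\wedge Gs_r|^2$ for any
holomorphic frame $s_1,\dots,s_r$ of $\tau^*\E$.
\end{lem}

\begin{proof}
Choose $z_0$ with $\rk G(z_0)=r$, and let $\Pi$ be the orthogonal projection onto
the image of $G(z_0)$. Outside a discrete set $\Pi G(z)$ has rank $r$, and hence
has the same kernel as $G(z)$. So $G$ and $\Pi G$ annihilate the same local
holomorphic sections. Since $\Pi G$ is a map of finite rank bundles on a Riemann
surface, these are the sections of a subbundle of corank $r$. They are
characterized by $|s|_G\equiv0$, so the subbundle descends to $\K\subset\E$. Put
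$\Q=\E/\K$. Then $G$ induces a development of $\Q$, which we also call $G$.

Let $s_1,\dots,s_r$ be a holomorphic frame of $\Q$ in a coordinate $\zeta$ centered
at a point $x\in X$. Choosing a local lift to $\tX$, we can write
\[
Gs_1\wedge\dots\wedge Gs_r=\zeta^{m}\,\xi(\zeta),\qquad m\geq0,
\]
where $\xi$ is holomorphic with values in the Hilbert space $\bigwedge^r\ell^2$
and $\xi(0)\neq0$. The Gram determinant of the frame with respect to $|\cdot|_G^2$
equals $|\zeta|^{2m}e^{-rt\varphi}|\xi|^2$, and it does not depend on the lift. So
the orders $m$ define a divisor $Z$ on $X$ with the stated support, and the local
functions $e^{-rt\varphi}|\xi|^2$ define a smooth metric on
$\det\Q\otimes\mathcal{O}(Z)$. Its first Chern form is $rt\,\omega-\alpha$, where
locally
\[
\alpha=dd^c\log|\xi|^2
=\frac{|\xi|^2|\xi'|^2-|\langle\xi',\xi\rangle|^2}{|\xi|^4}\,
\frac{\sqrt{-1}}{2\pi}\,d\zeta\wedge d\bar\zeta\ \geq0 .
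\]
Integrating over $X$ gives \eqref{eq:degree}.
\end{proof}

\begin{cor}\label{cor:injective}
A development of $\E_k$ of weight $\theta$ is either identically zero or injective
at every point.
\end{cor}

\begin{proof}
Suppose that it is not identically zero. By \eqref{eq:degree} we have
$\mu(\Q)\leq\theta$, so (b) forces $\Q=\E_k$. Now \eqref{eq:degree} gives
$\deg Z\leq\ep_k<1$, and hence $Z=0$.
\end{proof}

\section{Estimates for subbundles}\label{sec:estimate}

Choose Hermitian--Einstein metrics $H_j$ on $\E_j$. For $j\geq k$ put
\[
m_{j,k}=\max\{|v|_{H_j}: v\in E_k,\ |v|_{H_k}=1\}.
\]
We multiply each $H_j$, $j\geq1$, by a constant so that $m_{j,0}=1$.

The metric $e^{\mu_j\varphi}\tau^*H_j$ on $\tau^*\E_j$ is flat, and $\tX$ is simply
connected. Parallel transport to the origin, followed by an isometry of $E_{j,0}$
with $\C^{r_j}$, therefore gives a holomorphic family of isomorphisms
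\begin{equation}\label{eq:Gj}
G_j(z):E_{j,z}\longrightarrow\C^{r_j}\subset\ell^2,\qquad
|v|_{H_j}^2=e^{-\mu_j\varphi(z)}|G_j(z)v|^2 .
\end{equation}
In particular $G_j$ is a development of weight $\mu_j$. By the Gram--Schmidt
process we can choose the isometry so that
\[
G_j(0)E_{k,0}=\C^{r_k}\qquad\text{for all }k\leq j .
\]
Let $P_{j,k}(z)$ be the orthogonal projection of $\ell^2$ onto $G_j(z)E_{k,z}$,
and let $P_k=P_{j,k}(0)$ be the projection onto $\C^{r_k}$. The goal of this
section is the following estimate in the operator norm.

\begin{prop}\label{prop:gap}
For every compact set $K\subset\tX$ there is a constant $C_K$ such that
\[
\|P_{j,k}(z)-P_k\|\leq C_K\sqrt{\ep_k}\qquad\text{for all }z\in K
\text{ and all }j\geq k .
\]
\end{prop}

It rests on a lemma about discs in projective space, in which the dimension plays
no role.

\begin{lem}\label{lem:area}
Let $\xi$ be a nowhere vanishing holomorphic map from a neighborhood of the closed
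unit disc $\overline D$ to $\C^n$. Suppose that $a=\int_Ddd^c\log|\xi|^2<1$. Then
for $z\in D$, the angle $\vartheta(z)$ between the lines $\C\xi(0)$ and $\C\xi(z)$
satisfies
\[
\sin^2\vartheta(z)\leq\frac{a}{1-a}\cdot\frac{|z|^2}{1-|z|^2}.
\]
\end{lem}

\begin{proof}
The function $\log|\xi|$ is real analytic on $\partial D$, so it agrees there with
the real part of a function $f$ holomorphic near $\overline D$. Replacing $\xi$ by
$e^{-f}\xi$ changes neither $a$ nor $\vartheta$. We may thus assume that $|\xi|=1$
on $\partial D$. Writing $\xi=\sum_{i\geq0}c_iz^i$, we then have $\sum_i|c_i|^2=1$.
Moreover $\log|\xi|^2$ and $|\xi|^2$ have the same first derivatives along
$\partial D$, so Stokes' theorem gives
\[
a=\int_Ddd^c|\xi|^2=\frac1\pi\int_D|\xi'|^2\,dx\,dy=\sum_{i\geq1}i\,|c_i|^2
\geq\sum_{i\geq1}|c_i|^2 .
\]
Hence $|\xi(0)|^2\geq1-a$, and $|\xi(z)-\xi(0)|^2\leq a|z|^2/(1-|z|^2)$ by the
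Cauchy--Schwarz inequality. Finally, $|\xi(0)|\sin\vartheta(z)$ is the distance
from $\xi(0)$ to $\C\xi(z)$, so it is at most $|\xi(z)-\xi(0)|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Choose radii $\rho<R$ such that $K\subset\{|z|\leq\rho\}$ and
$\{|z|\leq R\}\subset\tX$. On the larger disc, $\tau$ is at most $N$-to-one for
some $N$. Take a holomorphic frame $s_1,\dots,s_{r_k}$ of $\tau^*\E_k$, for
instance the one given by $G_k$, and set
$\xi=G_js_1\wedge\dots\wedge G_js_{r_k}$. Lemma~\ref{lem:degree}, applied to
$G_j|_{\E_k}$, gives
\[
a:=\int_{|z|<R}dd^c\log|\xi|^2\leq N\int_X\alpha=N(r_k\mu_j-\deg\E_k)\leq N\ep_k .
\]

Let $\vartheta_1,\dots,\vartheta_{r_k}$ be the principal angles between the ranges
of $P_k$ and $P_{j,k}(z)$. That is, by the singular value decomposition, these
ranges have orthonormal bases $(e_i)$ and $(e_i')$ with
$\langle e_i,e_l'\rangle=\delta_{il}\cos\vartheta_i$. The angle between $\C\xi(0)$
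and $\C\xi(z)$ satisfies $\cos\vartheta(z)=\prod_i\cos\vartheta_i$, and so
\[
\|P_{j,k}(z)-P_k\|=\max_i\sin\vartheta_i\leq\sin\vartheta(z).
\]
If $N\ep_k\leq\frac12$, then Lemma~\ref{lem:area}, rescaled to the disc of radius
$R$, gives
\[
\sin^2\vartheta(z)\leq\frac{2NR^2}{R^2-\rho^2}\,\ep_k\qquad\text{for }z\in K.
\]
If $N\ep_k>\frac12$, the same inequality holds because its right-hand side exceeds
$1$.
\end{proof}

\section{Convergence of metrics}\label{sec:limit}

In this section we pass to the limit in \eqref{eq:Gj}. Convergence of developments
always means locally uniform convergence on $\tX$ in the norm of $\ell^2$.

\begin{thm}\label{thm:limit}
There are linear maps $G(z):E_{\infty,z}\to\ell^2$, $z\in\tX$, and a subsequence of
indices $j$, with the following properties.
\begin{enumerate}
\item For every $k$, the restriction $G|_{\E_k}$ is a development of weight $\theta$.
Along the subsequence, $G_j|_{\E_k}\to G|_{\E_k}$, and
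$|\cdot|^2_{H_j}\to|\cdot|_G^2$ in $C^\infty$ on $E_k$.
\item Every $G(z)$ is injective and has dense image.
\end{enumerate}
\end{thm}

We begin with a compactness statement for a single $\E_k$.

\begin{lem}\label{lem:montel}
Fix $k$. Let $j$ run through an infinite set of integers $\geq k$, and let $b_j>0$
be constants such that $b_jm_{j,k}$ is bounded. Then, along a subsequence,
$b_jG_j|_{\E_k}$ converges to a development $G$ of weight $\theta$, and
$b_j^2|\cdot|_{H_j}^2\to|\cdot|_G^2$ in $C^\infty$ on $E_k$.
\end{lem}

\begin{proof}
Let $s$ be a member of a holomorphic frame of $\tau^*\E_k$, and put $u_j=b_jG_js$.
By \eqref{eq:Gj},
\[
|u_j|\leq b_jm_{j,k}\,e^{\mu_j\varphi/2}\,|s|_{H_k},
\]
so on each compact set $K$ the $u_j$ are bounded by a constant $M_K$. By Montel's
theorem and a diagonal argument, we may assume that each coordinate of $u_j$
converges locally uniformly. For $j\geq l\geq k$ we have $P_{j,l}u_j=u_j$, so
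Proposition~\ref{prop:gap} gives
\[
|u_j-P_lu_j|=|(P_{j,l}-P_l)u_j|\leq C_KM_K\sqrt{\ep_l}\qquad\text{on }K .
\]
Since $P_l$ involves only finitely many coordinates, it follows that
\[
\limsup_{i,j\to\infty}\ \sup_K|u_i-u_j|\leq2C_KM_K\sqrt{\ep_l}
\]
for every $l\geq k$. By (a), the $u_j$ converge locally uniformly in norm. The limit
is holomorphic, and all derivatives converge by the Cauchy estimates.

Doing this for each member of the frame gives $G$. As $\mu_j\to\theta$, the
$\Gamma$-invariant forms $e^{-\mu_j\varphi}|b_jG_j(\cdot)|^2$ converge smoothly to
$e^{-\theta\varphi}|G(\cdot)|^2$, which is therefore $\Gamma$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We claim that $\sup_jm_{j,k}<\infty$ for each $k$. Otherwise $m_{j,k}\to\infty$ along
a subsequence, and we apply Lemma~\ref{lem:montel} with $b_j=1/m_{j,k}$. The limiting
development is nonzero, since its norm has maximum $1$ on the unit sphere bundle of
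$(E_k,H_k)$. It vanishes on $\E_0$, since $b_jm_{j,0}\to0$. This contradicts
Corollary~\ref{cor:injective}.

Lemma~\ref{lem:montel} with $b_j=1$, together with a diagonal argument in $k$, now
gives (1). Because $m_{j,0}=1$, the limit $G$ is not identically zero on $\E_0$, and
hence not on any $\E_k$. By Corollary~\ref{cor:injective}, every $G(z)$ is injective.

Fix $z$, and let $P_{\infty,k}(z)$ be the orthogonal projection onto $G(z)E_{k,z}$.
The projection onto the image of an injective map $g:\C^{r_k}\to\ell^2$ is
$g(g^*g)^{-1}g^*$, which is continuous in $g$. So $P_{j,k}(z)\to P_{\infty,k}(z)$
along the subsequence, and Proposition~\ref{prop:gap} yields
$\|P_{\infty,k}(z)-P_k\|\to0$ as $k\to\infty$. For every $w\in\ell^2$ we have
$P_kw\to w$, and hence $P_{\infty,k}(z)w\to w$. Thus the image of $G(z)$ is dense.
\end{proof}

\section{The holomorphic Hilbert bundle}\label{sec:bundle}

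Let $G$ be as in Theorem~\ref{thm:limit}. Let $H_\infty$ be the Hermitian metric on
$E_\infty$ with norm $|\cdot|_G$, and let $\mathbf{E}$ be the union of the completed
fibers. By Theorem~\ref{thm:limit}(2), each $G(z)$ extends to an isomorphism
\begin{equation}\label{eq:chart}
G(z):\mathbf{E}_z\xrightarrow{\ \simeq\ }\ell^2,\qquad
|v|_{H_\infty}^2=e^{-\theta\varphi(z)}|G(z)v|^2 .
\end{equation}
It remains to compare $G(z)$ with $G(\gamma z)$. For $\gamma\in\Gamma$ the function
$\varphi\circ\gamma-\varphi$ is harmonic, so it equals $2\operatorname{Re}f_\gamma$ for
a holomorphic function $f_\gamma$ on $\tX$.

\begin{lem}\label{lem:transition}
For each $\gamma\in\Gamma$ there is a unitary operator $U_\gamma$ on $\ell^2$,
independent of $z$, such that $G(\gamma z)G(z)^{-1}=e^{\theta f_\gamma(z)}U_\gamma$.
\end{lem}

\begin{proof}
By \eqref{eq:chart} and \eqref{eq:Gj}, the operators
\[
U(z)=e^{-\theta f_\gamma(z)}G(\gamma z)G(z)^{-1},\qquad
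U_j(z)=e^{-\mu_jf_\gamma(z)}G_j(\gamma z)G_j(z)^{-1}
\]
are unitary on $\ell^2$ and on $\C^{r_j}$ respectively. The matrix $U_j$ is
holomorphic in $z$. Its inverse $U_j^*$ is then both holomorphic and antiholomorphic,
so $U_j$ is constant. For $v\in E_{\infty,z}$, $v'\in E_{\infty,z'}$ and large $j$, we
therefore have
\[
\langle U_j(z)G_j(z)v,\,U_j(z')G_j(z')v'\rangle=\langle G_j(z)v,\,G_j(z')v'\rangle .
\]
Along the subsequence, $U_j(z)G_j(z)v=e^{-\mu_jf_\gamma(z)}G_j(\gamma z)v$ converges
to $U(z)G(z)v$, and similarly at $z'$. So the same identity holds for $U$ and $G$. By
density, $U(z')^*U(z)=\Id$, that is, $U(z)=U(z')$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
Over each small disc in $X$, choose a lift to $\tX$ and use \eqref{eq:chart} as a
trivialization of $\mathbf{E}$. On an overlap, two lifts differ by a locally constant
element $\gamma\in\Gamma$. By Lemma~\ref{lem:transition} the transition map is
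$e^{\theta f_\gamma}U_\gamma$, which is holomorphic in the operator norm. So
$\mathbf{E}$ is a holomorphic Hilbert bundle with fiber $\ell^2$. The rescaled charts
$e^{-\theta\varphi/2}G$ are isometric, and their transition maps
$e^{\sqrt{-1}\,\theta\operatorname{Im}f_\gamma}U_\gamma$ are smooth and unitary.
Together with Theorem~\ref{thm:limit}, this proves (1).

In the charts \eqref{eq:chart} the metric is $e^{-\theta\varphi}$ times the standard
one. Its Chern connection $\mathbf{A}$ is thus $d-\theta\,\partial\varphi\Id$. These
local expressions agree on overlaps, because
$\partial(\varphi\circ\gamma)=\partial\varphi+df_\gamma$. The curvature is
$\mathbf{F}=\theta\,\partial\bar\partial\varphi\Id$, so
$\frac{\sqrt{-1}}{2\pi}\mathbf{F}=\theta\,\omega\Id$. This proves (3).

In a holomorphic frame of $\E_k$, the inclusion $\E_k\to\mathbf{E}$ is the holomorphic
family of injective maps $G(z):\C^{r_k}\to\ell^2$. Let $W$ be the orthogonal complement
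of its image at a point $z_0$. The map
\[
\C^{r_k}\oplus W\to\ell^2,\qquad(v,w)\mapsto G(z)v+w,
\]
is holomorphic in $z$ and invertible near $z_0$. Hence $\E_k$ is a holomorphic subbundle
of $\mathbf{E}$, which proves (2).

This establishes Theorem~\ref{thm:general}, and Theorem~\ref{thm:main} follows by
Lemma~\ref{lem:arith}.
\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection{Well-approximating sequences}
Liu and Ma also state their result for \emph{well-approximating} sequences
\cite[Theorem 1.8]{LM25}. These are defined by requiring that, for large $k$,
\[
\ep_k<\rk\K\cdot(\mu_k-\mu(\K))\qquad\text{for all }\K\subset\E_k
\text{ with }0<\rk\K<r_k ,
\]
where $\theta=\lim\mu_k$. This implies (b). Indeed, $\mu_k\leq\theta$ gives
$\ep_k<\theta\rk\K-\deg\K$, which is the inequality $\mu(\E_k/\K)>\theta$. Condition (a)
is not part of their definition, but their argument uses it, at the end of the proof of
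\cite[Theorem 7.2]{LM25}. Theorem~\ref{thm:general} covers all well-approximating
sequences that satisfy (a). We make no claim about sequences that do not.

\subsection{Smallness of the area}
The hypothesis $a<1$ in Lemma~\ref{lem:area} is sharp: the maps $\xi(z)=(\delta,z)$ have
$a=1/(1+\delta^2)$, and they concentrate at the origin as $\delta\to0$. Concentration also
occurs on compact surfaces. On an elliptic curve, the maps $[1:\delta\wp]$ to
$\mathbb{P}^1$ define line subbundles of degree $-2$ in the flat bundle $\mathcal{O}^2$.
Their second fundamental forms have a fixed $L^2$ norm, but are unbounded as $\delta\to0$.
So a bound for the supremum of the second fundamental form by its $L^2$ norm, as stated in
\cite[Theorem 3.2]{LM25}, needs a smallness hypothesis. In Proposition~\ref{prop:gap} the
small quantity is $\ep_k$.

\end{document}
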